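\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\ch}{ch}

\title{A short proof of the log-periodic asymptotics for tensor powers of the natural $\SL_2$-module in odd characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $b_k$ be the number of indecomposable summands of the $k$th tensor power of the natural $\SL_2$-module in odd characteristic $p$. Lahiri and Sheu proved that $b_k\sim 2^kk^{-\delta}\omega(k)$, with $\omega$ smooth, positive and multiplicatively $p^2$-periodic. We show that $b_k$ is exactly a sum of ballot numbers indexed by the integers whose base-$p$ digits are all even. Their theorem, including its error term, then follows from Stirling's formula. The amplitude $\omega$ is an explicit integral of a positive function. The method also gives the asymptotics for tensor powers of any tilting module.
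\end{abstract}

\section{Introduction}

Let $K$ be an algebraically closed field of odd characteristic $p$, and let $V$ be the natural module of $\SL_2(K)$. Write $b(M)$ for the number of indecomposable summands of a module $M$, counted with multiplicity. Put
\[
b_k=b(V^{\otimes k}),\qquad \Lambda=\frac{p+1}2,\qquad \alpha=\log_{p^2}\Lambda,\qquad \delta=1-\alpha .
\]

\begin{theorem}[Lahiri--Sheu \cite{LS}]\label{thm:main}
There is a smooth function $\omega:(0,\infty)\to(0,\infty)$ with $\omega(p^2t)=\omega(t)$ for all $t>0$ such that
\[
b_k=2^kk^{-\delta}\omega(k)\bigl(1+O(k^{-1/2})\bigr).
\]
\end{theorem}

\paragraph{Previous results.}
Erdmann \cite{Er} computed the multiplicities of the individual summands of $V^{\otimes k}$. Coulembier, Ostrik and Tubbenhauer \cite{COT} showed that $b_k^{1/k}\to2$. Coulembier, Etingof, Ostrik and Tubbenhauer \cite{CEOT} proved that $b_k$ lies between two positive multiples of $2^kk^{-\delta}$. Sheu \cite{Sh} extended these bounds to tensor powers of other tilting modules. In characteristic $2$, which we do not treat, asymptotic formulas are proved in \cite{CEOT} and by Larsen \cite{La}.

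To our knowledge, the only earlier proof of Theorem~\ref{thm:main} is the one in \cite{LS}. It starts from the generating functions of \cite{Sh}, continues an infinite product analytically, and applies Mellin inversion and singularity analysis at two boundary points. Positivity of $\omega$ is then proved separately, using a heat kernel, the parabolic Hopf lemma and a limit of convolutions.

\paragraph{What is new.}
We replace all of these steps by an exact formula with nonnegative terms. Let
\[
E=\{n\in\Z_{\ge0}:\text{every base-$p$ digit of $n$ is even}\}.
\]

\begin{theorem}\label{thm:exact}
Let $N=k+1$, and let $\epsilon\in\{0,1\}$ be the parity of $N$. Then
\[
b_k=\sum_{n\in E+\epsilon}\frac nN\binom{N}{(N+n)/2}.
\]
\end{theorem}

For example, if $p=3$ then $E=\{0,2,6,8,18,\dots\}$ and $b_8=14+28+7+1=50$.

By Stirling's formula, this sum is close to a Riemann sum for an integral with a positive integrand. That integral defines $\omega$, and its periodicity is the self-similarity of $E$.

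Sections~\ref{sec:exact}--\ref{sec:proof} contain the whole proof of Theorem~\ref{thm:main}. Apart from calculus, they use only the basic facts on tilting modules recalled at the start of Section~\ref{sec:exact}. They use no result of \cite{CEOT,La,LS,Sh}.

The last two sections are not needed for Theorem~\ref{thm:main}. Section~\ref{sec:general} extends it to all tilting modules, an extension proposed in \cite{LS} as future work. Section~\ref{sec:omega} shows that $\omega$ is not constant and recovers the convolution description of $\omega$ given in \cite{LS}.

We found the set $E$ by noticing that the infinite product of \cite{LS} telescopes; see \eqref{eq:telescope}. For $p=3$, the set $E$ and its Cantor measure appear in \cite[\S2]{CEOT} as a model example of log-periodic behavior.

\section{The exact formula}\label{sec:exact}

The module $V$ is tilting, and tensor products of tilting modules are tilting. Every tilting module is a direct sum of the indecomposable tilting modules $T(v-1)$, $v\ge1$. If $v=a_rp^r+\dots+a_0$ in base $p$, with $a_r\neq0$, then Donkin's character formula (\cite{Do}; in this form, \cite[Proposition~5.4]{TW}) says that
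\begin{equation}\label{eq:donkin}
\ch T(v-1)=\sum_{n\in S(v)}\frac{z^n-z^{-n}}{z-z^{-1}},
\qquad
S(v)=\{a_rp^r\pm a_{r-1}p^{r-1}\pm\dots\pm a_0\}.
\end{equation}
Here $S(v)$ is a set of positive integers, taken without multiplicities.

Put $D=E\cup(E+1)$. This union is disjoint, because the elements of $E$ are even.

\begin{lemma}\label{lem:one}
For every $v\ge1$, the set $S(v)$ contains exactly one element of $D$.
\end{lemma}

\begin{proof}
Splitting off the last digit gives $E=pE+\{0,2,\dots,p-1\}$. Hence
\[
D=pE+\{0,1,\dots,p\}.
\]
So, for integers $m\ge1$ and $0<a<p$,
\[
pm\in D\iff m\in D,\qquad
pm+a\in D\iff m\in E,\qquad
pm-a\in D\iff m\in E+1 .
\]
Thus, for $0\le a<p$, the set $\{pm-a,\,pm+a\}$ contains exactly one element of $D$ if $m\in D$, and none otherwise.

If $v<p$, then $S(v)=\{v\}\subset D$. Otherwise write $v=pw+a$ with $w\ge1$ and $0\le a<p$. Then $S(v)=\bigcup_{m\in S(w)}\{pm-a,\,pm+a\}$, and the lemma follows by induction.
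\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
For a tilting module $M$, let $m_M(n)$ be the coefficient of $z^n$ in $(z-z^{-1})\ch M$. Then
\begin{equation}\label{eq:count}
b(M)=\sum_{n\in D}m_M(n).
\end{equation}
Indeed, both sides are additive in $M$, and both equal $1$ for $M=T(v-1)$, by \eqref{eq:donkin} and Lemma~\ref{lem:one}. For $M=V^{\otimes k}$,
\[
(z-z^{-1})\ch M=(z-z^{-1})(z+z^{-1})^k=\frac zN\,\frac{d}{dz}(z+z^{-1})^N .
\]
So $m_M(n)=\frac nN\binom N{(N+n)/2}$ if $n\equiv N\pmod 2$, and $m_M(n)=0$ otherwise.
\end{proof}

\section{The function $\omega$}\label{sec:def}

Write a real number $u\ge0$ in base $\Lambda$ as $u=\sum_{i\in\Z}u_i\Lambda^i$, using the terminating expansion when there is a choice. Double the digits and read the result in base $p$:
\[
c(u)=\sum_{i\in\Z}2u_i\,p^i .
\]
Then $c(0),c(1),c(2),\dots$ lists the elements of $E$. Since $2u_i\le p-1$, the digits below position $i$ contribute at most $p^i$ to $c(u)$. So $c$ is increasing, and
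\begin{equation}\label{eq:c}
c(\Lambda u)=p\,c(u),\qquad\qquad
j\le c(j)\le c(u)\le c(j)+1\quad\text{for } j=\lfloor u\rfloor .
\end{equation}

For a continuous function $F$ on $[0,\infty)$ with $F(y)=O(e^{-y})$, put
\[
\Omega_F(t)=t^{-\alpha}\int_0^\infty F\bigl(c(u)/\sqrt t\,\bigr)\,du\qquad(t>0).
\]
Since $c(u)\ge u-1$, dominated convergence shows that $\Omega_F$ is continuous. Substituting $\Lambda u$ for $u$ and using $p^{2\alpha}=\Lambda$ gives $\Omega_F(p^2t)=\Omega_F(t)$. In particular, $\Omega_F$ is bounded.

Now let $f(y)=\sqrt{8/\pi}\;y\,e^{-y^2/2}$, and define
\begin{equation}\label{eq:omega}
\omega(t)=\Omega_f(t)=\sqrt{\frac8\pi}\;t^{-\alpha-1/2}\int_0^\infty c(u)\,e^{-c(u)^2/(2t)}\,du .
\end{equation}
The integrand is positive, so $\omega>0$. The integral converges locally uniformly for complex $t$ with $\operatorname{Re}t>0$. So $\omega$ is holomorphic there, and in particular it is smooth on $(0,\infty)$. Since $\omega(p^2t)=\omega(t)$, the functions $\omega(t)$, $1/\omega(t)$ and $t\omega'(t)$ are all bounded on $(0,\infty)$.

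\begin{lemma}\label{lem:sum}
Let $t\ge1$ and $\epsilon\in\{0,1\}$. Suppose that numbers $h(n)$, $n\in E+\epsilon$, satisfy
\begin{equation}\label{eq:local}
\bigl|h(n)-t^{-1}f(n/\sqrt t\,)\bigr|\le C\,t^{-3/2}e^{-n/\sqrt t}.
\end{equation}
Then $\sum_{n\in E+\epsilon}h(n)=t^{-\delta}\omega(t)\bigl(1+O(t^{-1/2})\bigr)$, where the implied constant depends only on $C$ and $p$.
\end{lemma}

\begin{proof}
For $u\ge0$ let $n(u)=c(\lfloor u\rfloor)+\epsilon$. By \eqref{eq:c}, $|n(u)-c(u)|\le1$. Since $f'(y)=O(e^{-y})$, the mean value theorem and \eqref{eq:local} give
\[
h(n(u))=t^{-1}f\bigl(c(u)/\sqrt t\,\bigr)+O\bigl(t^{-3/2}e^{-c(u)/\sqrt t}\bigr).
\]
Integrate over $u\in[0,\infty)$. With $F(y)=e^{-y}$, the result is
\[
\sum_{n\in E+\epsilon}h(n)=t^{\alpha-1}\omega(t)+O\bigl(t^{\alpha-3/2}\,\Omega_F(t)\bigr).
\]
The lemma follows because $\Omega_F$ and $1/\omega$ are bounded.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

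Let $N=k+1$ be large. By Theorem~\ref{thm:exact}, $2^{-k}b_k=\sum_{n\in E+\epsilon}h(n)$, where
\[
h(n)=\frac{2n}N\,P(n),\qquad P(n)=2^{-N}\binom N{(N+n)/2}.
\]
We check \eqref{eq:local} with $t=N$ and an absolute constant $C$. This is the usual de Moivre--Laplace estimate. Put $y=n/\sqrt N$ and $\rho=n/N$.

Suppose first that $y\le N^{1/8}$, so that $\rho^2\le N^{-3/4}$ and $N\rho^4\le N^{-1/2}$. Stirling's formula and the expansion $(1+\rho)\log(1+\rho)+(1-\rho)\log(1-\rho)=\rho^2+O(\rho^4)$ give
\begin{align*}
P(n)&=\sqrt{\frac{2}{\pi N(1-\rho^2)}}\,
\Bigl[(1+\rho)^{1+\rho}(1-\rho)^{1-\rho}\Bigr]^{-N/2}\bigl(1+O(N^{-1})\bigr)\\
&=\sqrt{\frac2{\pi N}}\;e^{-y^2/2}\bigl(1+O(N^{-1/2})\bigr).
\end{align*}
Hence $h(n)=N^{-1}f(y)\bigl(1+O(N^{-1/2})\bigr)$. This gives \eqref{eq:local}, since $f(y)=O(e^{-y})$.

Suppose next that $y>N^{1/8}$. By the binomial theorem,
\[
P(n)\le e^{-\rho n}(\cosh\rho)^N\le e^{-\rho n+N\rho^2/2}=e^{-y^2/2}.
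\]
So both $h(n)$ and $N^{-1}f(y)$ are $O(ye^{-y^2/2})=O(y^{-12}e^{-y})=O(N^{-3/2}e^{-y})$. Again \eqref{eq:local} holds.

Lemma~\ref{lem:sum} now gives
\[
2^{-k}b_k=(k+1)^{-\delta}\,\omega(k+1)\bigl(1+O(k^{-1/2})\bigr).
\]
Since $t\omega'(t)/\omega(t)$ is bounded, replacing $k+1$ by $k$ changes the main term by a factor $1+O(1/k)$. This proves Theorem~\ref{thm:main}.\qed

\section{Arbitrary tilting modules}\label{sec:general}

Formula \eqref{eq:count} holds for every tilting module, so only the local estimate \eqref{eq:local} has to be redone.

\begin{theorem}\label{thm:general}
Let $W$ be a tilting module with at least one nonzero weight. Let $W_j$ be its weight spaces, and put $w_j=\dim W_j/\dim W$ and $\sigma^2=\sum_jj^2w_j$. Then, with $\omega$ as in \eqref{eq:omega},
\[
b(W^{\otimes k})=(\dim W)^k\,(\sigma^2k)^{-\delta}\,\omega(\sigma^2k)\bigl(1+O(k^{-1/2})\bigr),
\]
where the implied constant depends on $W$.
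\end{theorem}

\begin{proof}
Let $k$ be large, $M=W^{\otimes k}$ and $t=\sigma^2k$. Put
\[
h(n)=(\dim W)^{-k}\bigl(m_M(n)+m_M(n+1)\bigr).
\]
By \eqref{eq:count} and Lemma~\ref{lem:sum} with $\epsilon=0$, it suffices to prove \eqref{eq:local} with $C$ independent of $k$.

Let $\Phi(s)=\sum_jw_je^{js}$ and $A(s)=(1+e^{-s})(e^s-e^{-s})$. Write $s=r+i\theta$ with $r=t^{-1/2}$. Cauchy's formula and the Gaussian integral give
\[
h(n)=\frac1{2\pi}\int_{-\pi/2}^{3\pi/2}A(s)\Phi(s)^ke^{-ns}\,d\theta,
\qquad
\frac1t f\Bigl(\frac n{\sqrt t}\Bigr)=\frac1{2\pi}\int_{\R}4s\,e^{ts^2/2}e^{-ns}\,d\theta .
\]
Since $|e^{-ns}|=e^{-n/\sqrt t}$, it suffices to show that each of
\[
\int_{|\theta|\le\frac\pi2}\bigl|A(s)\Phi(s)^k-4se^{ts^2/2}\bigr|\,d\theta,\qquad
\int_{|\theta-\pi|\le\frac\pi2}\bigl|A(s)\Phi(s)^k\bigr|\,d\theta,\qquad
\int_{|\theta|\ge\frac\pi2}\bigl|se^{ts^2/2}\bigr|\,d\theta
\]
is $O(t^{-3/2})$. The third integral is exponentially small in $t$.

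The function $\Phi$ is even, so $\Phi(s)=e^{\sigma^2s^2/2}+O(|s|^4)$ on bounded sets. In particular, $\Phi(r)=1+O(1/k)$. By \eqref{eq:donkin}, $W$ has two weights that differ by $2$. Hence
\[
\Phi(r)^2-|\Phi(s)|^2=\sum_{j,l}w_jw_l\,e^{(j+l)r}\bigl(1-\cos((j-l)\theta)\bigr)\ge\gamma_0\sin^2\theta ,
\]
and so $|\Phi(s)|^{k-1}=O(e^{-\gamma_1t\sin^2\theta})$. Here and below, the $\gamma_i$ are positive constants depending only on $W$.

In the first integral, use $A(s)=4s+O(|s|^2)$ and the inequality $|X^k-Y^k|\le k|X-Y|\max(|X|,|Y|)^{k-1}$ with $X=\Phi(s)$ and $Y=e^{\sigma^2s^2/2}$. The integrand is then $O\bigl((|s|^2+t|s|^5)e^{-\gamma_2t\theta^2}\bigr)$. In the second integral, the integrand is $O\bigl(|s-i\pi|^2e^{-\gamma_2t(\theta-\pi)^2}\bigr)$, because $A$ has a double zero at $i\pi$. Both integrals are therefore $O(t^{-3/2})$, since
\[
\int_\R|s|^je^{-\gamma_2t\theta^2}\,d\theta=O(t^{-(j+1)/2})\qquad(j=2,5).\qedhere
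\]
\end{proof}

\section{Further properties of $\omega$}\label{sec:omega}

A continuous, multiplicatively $p^2$-periodic function satisfies $\omega(t)=\lim_{r\to\infty}\omega(\lfloor p^{2r}t\rfloor)$. So Theorem~\ref{thm:main} determines $\omega$, and \eqref{eq:omega} is the same function as in \cite{LS}. The periodic function $x\mapsto\omega(e^x)$ is holomorphic for $|\operatorname{Im}x|<\pi/2$. This recovers the exponential decay of its Fourier coefficients proved there.

We now use two standard facts about positive measures on $[0,\infty)$ whose Laplace transforms are finite on $(0,\infty)$ \cite[XIII.1]{Fe}. Such a measure is determined by its transform. If the transforms of a sequence of such measures converge pointwise to that of another, then the measures converge to it vaguely.

\begin{proposition}
The function $\omega$ is not constant.
\end{proposition}

\begin{proof}
Otherwise \eqref{eq:omega} gives $\int_0^\infty c(u)e^{-\lambda c(u)^2}du=C\lambda^{-\alpha-1/2}$ for all $\lambda>0$, with $C>0$. The right side is the Laplace transform of a positive multiple of $x^{\alpha-1/2}\,dx$. The left side is the Laplace transform of a measure with no mass on $(1,4)$, because $c$ takes no value in $(1,2)$. This is a contradiction.
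\end{proof}

Finally, we derive the convolution description of \cite{LS}, which is modeled on that of Larsen \cite{La}. For $t>0$ and $j\in\Z$ let
\[
\ell_x(t)=\frac{x\,e^{-x^2/(2t)}}{\sqrt{2\pi t^3}},\qquad
\vartheta(t)=\sum_{a=1}^{p-1}\sum_{m\in\Z}\ell_{a+2mp}(t),\qquad
\vartheta_j(t)=p^{-2j}\vartheta(p^{-2j}t).
\]
In the notation of \cite{LS}, $\vartheta(t)=2\varphi_p(2t)$. We have $\vartheta\ge0$, because the inner sum is the classical density of the time at which Brownian motion started at $a$ leaves $(0,p)$, on the event that it leaves through $0$ \cite[\S2.8]{KS}. Let $\nu_j$ be the sum of the unit mass at $0$ and the measure $\vartheta_j(t)\,dt$.

\begin{proposition}[\cite{LS}]
As $r\to\infty$, the measures $2\Lambda^{-r}\,\nu_{-r}*\dots*\nu_r$ converge vaguely on $[0,\infty)$ to $t^{-\delta}\omega(t)\,dt$.
\end{proposition}

\begin{proof}
Fix $\lambda>0$, and put $y=\sqrt{2\lambda}$ and $q_j=e^{-p^jy}$. For $x\ne0$, the Laplace transform of $\ell_x$ at $\lambda$ is $\operatorname{sgn}(x)e^{-|x|y}$. By \eqref{eq:omega}, $t^{-\delta}\omega(t)=4\int_0^\infty\ell_{c(u)}(t)\,du$. Its transform is therefore $4\int_0^\infty e^{-yc(u)}\,du$.

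The series for $\vartheta_j$ can be transformed term by term, by absolute convergence. So the transform of $\nu_j$ is
\begin{equation}\label{eq:telescope}
1+\sum_{a=1}^{p-1}\frac{q_j^a-q_j^{2p-a}}{1-q_j^{2p}}
=\frac{1+q_j+\dots+q_j^p}{1+q_j^p}
=\frac{1+q_j}{1+q_{j+1}}\,\bigl(1+q_j^2+q_j^4+\dots+q_j^{p-1}\bigr).
\end{equation}
Multiplying over $-r\le j\le r$, we find that $2\Lambda^{-r}\,\nu_{-r}*\dots*\nu_r$ has transform
\[
2\,\frac{1+q_{-r}}{1+q_{r+1}}\;\cdot\;\Lambda^{-r}\sum_{0\le m<\Lambda^{2r+1}}e^{-y\,c(m\Lambda^{-r})}.
\]
The first factor tends to $4$. The second is a Riemann sum over $[0,\Lambda^{r+1}]$, with mesh $\Lambda^{-r}$, of the bounded, decreasing, integrable function $e^{-yc(u)}$. It tends to $\int_0^\infty e^{-yc(u)}\,du$. So the transforms converge, and hence so do the measures.
\end{proof}

\begin{thebibliography}{CEOT}

\bibitem[CEOT]{CEOT} K.~Coulembier, P.~Etingof, V.~Ostrik and D.~Tubbenhauer, \emph{Fractal behavior of tensor powers of the two dimensional space in prime characteristic}, arXiv:2405.16786.

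\bibitem[COT]{COT} K.~Coulembier, V.~Ostrik and D.~Tubbenhauer, \emph{Growth rates of the number of indecomposable summands in tensor powers}, Algebr. Represent. Theory \textbf{27} (2024), 1033--1062.

\bibitem[Do]{Do} S.~Donkin, \emph{On tilting modules for algebraic groups}, Math. Z. \textbf{212} (1993), 39--60.

\bibitem[Er]{Er} K.~Erdmann, \emph{Tensor products and dimensions of simple modules for symmetric groups}, Manuscripta Math. \textbf{88} (1995), 357--386.

\bibitem[Fe]{Fe} W.~Feller, \emph{An Introduction to Probability Theory and Its Applications}, Vol.~II, 2nd ed., Wiley, 1971.

\bibitem[KS]{KS} I.~Karatzas and S.~Shreve, \emph{Brownian Motion and Stochastic Calculus}, 2nd ed., Springer, 1991.

\bibitem[La]{La} M.~Larsen, \emph{Bounds for $\SL_2$-indecomposables in tensor powers of the natural representation in characteristic $2$}, arXiv:2405.16015.

\bibitem[LS]{LS} A.~Lahiri and N.-H.~Sheu, \emph{Asymptotics for number of indecomposable components of tensor powers of the natural $\SL_2$-module in odd characteristic}, arXiv:2609.37706.

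\bibitem[Sh]{Sh} N.-H.~Sheu, \emph{Fractal behavior of tensor powers of tilting modules of $\SL_2$}, arXiv:2512.24317.

\bibitem[TW]{TW} D.~Tubbenhauer and P.~Wedrich, \emph{Quivers for $\SL_2$ tilting modules}, Represent. Theory \textbf{25} (2021), 440--480.

\end{thebibliography}

\end{document}
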